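\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nn}{\mathbf{n}}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Dominating drift terms of arbitrary boundary type]{Comparison and Boundary Continuity for Integro-Differential Equations with Dominating Drift Terms of Arbitrary Boundary Type.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Hamilton-Jacobi equations driven by a uniformly elliptic integro-differential operator of order $\alpha<1$, with generalized Dirichlet conditions. Strong comparison is known for Bellman Hamiltonians whose drift terms keep the same type along each component of a smooth boundary. We prove it with no condition on the drift at the boundary, for all $\alpha\in(0,1)$, for nonconvex Hamiltonians and in Lipschitz domains. The unique solution is continuous in the domain and has a nontangential limit at every boundary point. For Bellman and Isaacs equations in $C^{1,\gamma}$ domains it is continuous up to the boundary if $\alpha(1+\gamma)\ge1$, and this condition is sharp. In smooth domains the threshold is $\alpha=1/2$.
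\end{abstract}

\maketitle

\section{Introduction.}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $\alpha\in(0,1)$ and $\lambda\ge0$. Given a bounded continuous function $\varphi$ on $\Omega^c$ and a continuous Hamiltonian $H$ on $\bar\Omega\times\R^n$, we consider the problem
\begin{align}
\label{eq} \lambda u-\I[u]+H(x,Du)&=0 \quad\text{in }\Omega,\\
\label{Dir} u&=\varphi \quad\text{on }\Omega^c,
\end{align}
where
$$
\I[u](x)=\int_{\R^n}[u(x+z)-u(x)]\,K(z)|z|^{-(n+\alpha)}dz .
$$
The kernel $K$ is measurable, $0\le K\le\Lambda$, and
\begin{equation}\tag{\textbf{E}}\label{E}
K\ge c_1\ \text{ in }\{|z|\le c_2\},\quad\text{for some }c_1,c_2>0 .
\end{equation}
The model operator is $-\I=(-\Delta)^{\alpha/2}$. The model Hamiltonian is
\begin{equation}\label{Bellman}
H(x,p)=\sup_{\beta\in\mathcal B}\{-b_\beta(x)\cdot p-f_\beta(x)\},
\end{equation}
with $\mathcal B$ a compact metric space, $b$ and $f$ continuous in $(x,\beta)$, and $b$ Lipschitz in $x$ uniformly in $\beta$. It comes from the exit time problem for $dX_t=b_{\beta_t}(X_t)dt+dZ_t$, where $Z$ is the L\'evy process generated by $\I$.

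Since $\alpha<1$, the drift can keep the solution from attaining $\varphi$ on $\partial\Omega$, as observed by Barles, Chasseigne and Imbert~\cite{BCI}. Condition~\eqref{Dir} is therefore taken in the generalized viscosity sense of Ishii~\cite{Ishii1}. In this framework, Topp~\cite{Topp} proved strong comparison, and existence of a unique solution in $C(\bar\Omega)$, for~\eqref{Bellman} in $C^2$ domains. With $\nn$ the inward unit normal, he splits the boundary into
\begin{gather*}
\Gamma_{in}=\{\min_\beta b_\beta\cdot\nn>0\},\qquad \Gamma_{out}=\{\max_\beta b_\beta\cdot\nn\le0\},\\
\Gamma=\partial\Omega\setminus(\Gamma_{in}\cup\Gamma_{out}).
\end{gather*}
Besides a nondegeneracy condition \textbf{(M)} linking $\lambda$ and $K$, he assumes that
\begin{equation}\tag{\textbf{H}}\label{H}
\text{no connected component of $\partial\Omega$ meets two of these sets.}
\end{equation}

Hypothesis~\eqref{H} is restrictive: for $n\ge2$ it excludes every nonzero constant drift. It has counterparts in the theory of degenerate second-order equations~\cite{BB,BR}. Barles and Topp~\cite{BT} keep it for parabolic Bellman equations, and treat coercive Hamiltonians by other means. The probabilistic approach also requires conditions at the boundary. Bayraktar and Song~\cite{BS} need a feedback control for which all boundary points are regular. Han, Song and Wang~\cite{HSW} deal with linear equations whose exit position avoids a neighborhood of the irregular points.

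The closest result we know without~\eqref{H} for a noncoercive equation is due to Zhang and Zhao~\cite{ZZ}. They consider linear parabolic equations in $C^2$ domains, with H\"older kernels and drift $b\in C^\theta$. They allow $b\cdot\nn$ to change sign provided $\alpha\ge1/2$ and $\theta\ge2(1-\alpha)$, and they show that the boundary value is then attained where $b\cdot\nn=0$. They leave the removal of this restriction as an open problem.

Our purpose is to determine what remains of the theorems of~\cite{Topp} when~\eqref{H} is dropped. Comparison in $\Omega$ always remains true. It needs neither~\eqref{H} nor \textbf{(M)}, no convexity of $H$, and only a Lipschitz boundary. Comparison on $\partial\Omega$ remains true as well if boundary values are taken nontangentially. Continuity in $\bar\Omega$, on the other hand, depends on $\alpha$. In a smooth domain it holds for $\alpha\ge1/2$. For $\alpha<1/2$ and $n\ge2$ it fails in every smooth domain, already for a linear equation with affine drift. Heuristically, a path that starts tangentially from $\partial\Omega$ is moved away from it by $t^2$ in time $t$, while the jumps displace it by $t^{1/\alpha}$.

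The proof of comparison uses Soner's device of shifting one of the doubled variables into the domain (\cite{Soner}, see also~\cite[\S7]{CIL}). This device usually needs a cone condition at the boundary, which is where assumptions on the drift come in. We replace it by three facts. First, ellipticity gives a cone condition at interior points, in every direction. Second, the rate of jumps to the exterior is infinite on $\partial\Omega$, so the errors caused by the shift only have to be bounded, not small. Third, the set where the subsolution lies well above $\varphi$ does not meet the set where the supersolution lies well below $\varphi$. A single smooth shift can then point inwards on one of these sets and outwards on the other.

\medskip

\noindent
{\bf Organization of the Paper.} The results are stated in section~\ref{results}, and the notion of solution is fixed in section~\ref{notation}. Section~\ref{technical} contains the basic estimate for the doubled variables. Section~\ref{boundary} concerns the loss of the boundary condition, and section~\ref{cones} the cone conditions. The theorems are proved in section~\ref{proofs}, and their scope is discussed in section~\ref{remarks}. Perron's construction is carried out in the Appendix.

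\section{Assumptions and Main Results.}\label{results}

For comparison, our only assumption on $H$ is that there are $L>0$ and a modulus of continuity $\omega$ such that
\begin{equation}\tag{\textbf{S}}\label{S}
|H(x,p)-H(y,q)|\le\omega(|x-y|)+L|x-y||q|+L|p-q|
\end{equation}
for all $x,y\in\bar\Omega$ and $p,q\in\R^n$. It holds for~\eqref{Bellman}, and for the Isaacs Hamiltonians obtained when the supremum is replaced by an inf-sup over two controls.

For $x\in\partial\Omega$, let $T(x)$ be the hypertangent cone of nonsmooth analysis. It consists of the vectors $e$ for which there is $r>0$ such that
\begin{equation}\label{T}
y+\epsilon\xi\in\Omega\quad\text{for all } y\in\bar\Omega\cap B_r(x),\ \xi\in B_r(e),\ 0<\epsilon<r .
\end{equation}
If $\Omega$ is $C^1$, then $T(x)=\{e:e\cdot\nn(x)>0\}$. We say that $y_k\to x$ \emph{nontangentially} if $(y_k-x)/|y_k-x|$ stays in a compact subset of $T(x)$. Taking the supremum and the infimum over all such sequences, we set
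$$
u^{nt}(x)=\sup\,\limsup_k u(y_k),\qquad v_{nt}(x)=\inf\,\liminf_k v(y_k).
$$
Sub and supersolutions are bounded semicontinuous functions on $\R^n$, equal to $\varphi$ outside $\bar\Omega$; see Definition~\ref{defsol}.

\begin{teo}\label{teo1}
Let $\Omega$ be a bounded Lipschitz domain and assume~\eqref{E},~\eqref{S}. If $u$ is a subsolution and $v$ a supersolution of~\eqref{eq}-\eqref{Dir}, then
$$
u\le v\ \text{ in }\Omega\qquad\text{and}\qquad u^{nt}\le v_{nt}\ \text{ on }\partial\Omega .
$$
More precisely, at each $x\in\partial\Omega$ one of the following holds:
\begin{itemize}
\item[$(i)$] $u(x)=v(x)=\varphi(x)$;
\item[$(ii)$] $\varphi(x)=v(x)<u(x)\le v_{nt}(x)$;
\item[$(iii)$] $u^{nt}(x)\le v(x)<u(x)=\varphi(x)$.
\end{itemize}
\end{teo}

\begin{teo}\label{teo2}
Under the same assumptions,~\eqref{eq}-\eqref{Dir} has a unique solution $U$, and $U$ is continuous in $\Omega$. At every $x\in\partial\Omega$ it has a nontangential limit $g(x)$, and all its limit values at $x$ lie between $\varphi(x)$ and $g(x)$.
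\end{teo}

To discuss unrestricted limits, we assume that $\Omega$ is $C^1$ and that
\begin{equation}\tag{\textbf{R}}\label{Rec}
|H(x,p)-H_\infty(x,p)|\le C(1+|p|^\alpha)
\end{equation}
for some $H_\infty$ which is positively homogeneous of degree one in $p$. Bellman and Isaacs Hamiltonians have this property. On $\partial\Omega$ we define
$$
a_1(x)=-H_\infty(x,\nn(x)),\qquad a_2(x)=H_\infty(x,-\nn(x)).
$$
For~\eqref{Bellman} we have $\{a_1>0\}=\Gamma_{in}$ and $\{a_2>0\}=\Gamma_{in}\cup\Gamma$. As in~\cite{Topp}, put
$$
\tilde u(x)=\limsup_{\Omega\ni y\to x}u(y)\ \text{ if }a_2(x)>0,\qquad
\tilde v(x)=\liminf_{\Omega\ni y\to x}v(y)\ \text{ if }a_1(x)>0,
$$
and $\tilde u=u$, $\tilde v=v$ at all other points. We call $x_0\in\partial\Omega$ \emph{admissible} if, for each $i\in\{1,2\}$, either $a_i(x_0)>0$ or
\begin{equation}\label{adm}
a_i(x)\le C|x-x_0|^{(1-\alpha)/\alpha}\quad\text{for $x\in\partial\Omega$ near $x_0$.}
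\end{equation}

\begin{teo}\label{teo3}
Let $\Omega$ be $C^1$ and assume~\eqref{E},~\eqref{S},~\eqref{Rec}. If $x_0$ is admissible, then $\tilde u(x_0)\le\tilde v(x_0)$ for every subsolution $u$ and supersolution $v$, and $U|_\Omega$ has a limit at $x_0$. In particular:
\begin{itemize}
\item[$(i)$] If $\Omega$ is $C^{1,\gamma}$, $0<\gamma\le1$, and $\alpha(1+\gamma)\ge1$, then $\tilde u\le\tilde v$ in $\bar\Omega$ and $U|_\Omega$ extends continuously to $\bar\Omega$.
\item[$(ii)$] For every $\alpha\in(0,1)$, the conclusion holds outside the relative boundaries of $\{a_1>0\}$ and $\{a_2>0\}$, hence on a dense open subset of $\partial\Omega$.
\end{itemize}
\end{teo}

Under~\eqref{H} the exceptional set in $(ii)$ is empty, so the two main theorems of~\cite{Topp} are special cases. By $(i)$, they hold without~\eqref{H} and \textbf{(M)} when $\alpha\ge1/2$. Our last result shows that neither the range in $(i)$ nor the exponent in~\eqref{adm} can be improved.

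\begin{teo}\label{teo4}
Let $n\ge2$ and $\lambda\ge0$, assume~\eqref{E}, and let $0\in\partial\Omega$. Suppose that either
\begin{itemize}
\item[$(i)$] $\alpha<1/2$ and $\Omega$ is any bounded $C^{1,1}$ domain, or
\item[$(ii)$] $\gamma>0$, $\alpha(1+\gamma)<1$, and $\Omega$ is a bounded $C^1$ domain which agrees with $\{x_n>-|x'|^{1+\gamma}\}$ near $0$.
\end{itemize}
Then there is an affine vector field $b$, constant in case $(ii)$, such that the solution of
\begin{equation}\label{exit}
\lambda U-\I[U]-b\cdot DU=1\ \text{ in }\Omega,\qquad U=0\ \text{ on }\Omega^c,
\end{equation}
has no limit as $x\to0$ in $\Omega$. Thus~\eqref{exit} has no solution in $C(\bar\Omega)$.
\end{teo}

\section{Notation and Notion of Solution.}\label{notation}

\subsection{Basic Notation.}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $x=(x',x_n)$, and $d\nu=K(z)|z|^{-(n+\alpha)}dz$. Since $\alpha<1$,
\begin{equation}\label{scale}
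\int_{\R^n}\min\{1,|z|/t\}\,d\nu\le C(n,\alpha,\Lambda)\,t^{-\alpha}\quad\text{for all }t>0 .
\end{equation}
We extend $\varphi$ to a bounded continuous function on $\R^n$.

A Lipschitz domain is locally, after a rigid motion, the strict epigraph of a Lipschitz function. In particular $\partial\Omega$ has measure zero. Rigid motions preserve all our assumptions. If $\Omega$ is $C^1$, \emph{local coordinates} at $x_0\in\partial\Omega$ are coordinates in which $x_0=0$ and, near $0$,
$$
\Omega=\{h>0\},\qquad h(x)=x_n-F(x'),
$$
with $F\in C^1(\R^{n-1})$, $F(0)=0$, $DF(0)=0$ and $|DF|\le1$. Then $\nn(0)=e_n$ and $1\le|Dh|\le2$.

Under~\eqref{Rec} we have $H_\infty(x,p)=\lim_{t\to\infty}H(x,tp)/t$, so~\eqref{S} gives
\begin{equation}\label{Hinf}
|H_\infty(x,p)-H_\infty(y,q)|\le L|x-y||q|+L|p-q| .
\end{equation}

\subsection{Notion of Solution.}
Let $u$ be bounded and measurable, and suppose that $u-\phi$ has a local maximum at $x$, with $\phi$ of class $C^1$ near $x$. Then $u(x+z)-u(x)\le C\min\{1,|z|\}$, so $\I[u](x)$ is well defined in $[-\infty,\infty)$. The same holds with reversed signs at a local minimum. We set
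$$
\D(u)=\Omega\cup\{x\in\partial\Omega:u(x)\ne\varphi(x)\}.
$$

\begin{defi}\label{defsol}
A bounded upper semicontinuous function $u:\R^n\to\R$, equal to $\varphi$ outside $\bar\Omega$, is a subsolution of~\eqref{eq}-\eqref{Dir} if
\begin{equation}\label{sub}
\lambda u(x)-\I[u](x)+H(x,D\phi(x))\le0
\end{equation}
whenever $x\in\D(u)$, $\phi$ is $C^1$ near $x$, and $u-\phi$ has a local maximum in $\R^n$ at $x$. Supersolutions are defined in the same way, with lower semicontinuity, local minima and the opposite inequality. A solution is a bounded function $U$, equal to $\varphi$ on $\Omega^c$, whose semicontinuous envelopes $U^*$ and $U_*$ are a sub and a supersolution, respectively.
\end{defi}

The viscosity inequalities force the integrals to converge absolutely at test points. By semicontinuity, $v\le\varphi\le u$ on $\partial\Omega$ for any subsolution $u$ and supersolution $v$. By definition, $u=\varphi$ outside $\D(u)$ and $v=\varphi$ outside $\D(v)$.

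This is the usual notion of~\cite{BCI,BT,Topp}, written for the extensions denoted $u^\varphi$ and $v_\varphi$ in~\cite{Topp}. In the usual formulation $\phi$ is smooth, and it replaces $u$ in the part $|z|<\delta$ of the integral when the maximum holds in $B_\delta(x)$. That inequality clearly follows from~\eqref{sub}. Conversely, it extends to $C^1$ test functions: make the maximum strict, mollify $\phi$, and use Fatou's lemma. The approximate maximum points satisfy $x_j\to x$ and $u(x_j)\to u(x)$, so they belong to $\D(u)$ for large $j$. Letting $\delta\to0$ then gives~\eqref{sub}.

Finally, the substitution
\begin{equation}\label{sym}
(u,\ v,\ \varphi,\ H(x,p))\ \longmapsto\ (-v,\ -u,\ -\varphi,\ -H(x,-p))
\end{equation}
preserves~\eqref{S} and~\eqref{Rec}. It exchanges sub and supersolutions, and also $a_1$ and $a_2$.

\section{Preliminary Technical Results.}\label{technical}

From now on~\eqref{E} and~\eqref{S} are in force, $u$ is a subsolution, $v$ is a supersolution, and
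$$
w=u-v,\qquad S=1+\|u\|_\infty+\|v\|_\infty .
$$
The function $w$ is upper semicontinuous and vanishes outside $\bar\Omega$. We begin with the geometric facts we need.

\begin{lema}\label{geom}
$(i)$ Each $T(x)$ is a nonempty convex cone, and $\{(x,e):e\in T(x)\}$ is open in $\partial\Omega\times\R^n$.

$(ii)$ For $x\in\partial\Omega$ we have $\nu(\{z:x+z\notin\bar\Omega\})=\infty$.

$(iii)$ Let $\Sigma^+,\Sigma^-\subset\partial\Omega$ be disjoint compact sets. There is $N\in C_c^\infty(\R^n;\R^n)$ such that $\pm N(x)\in T(x)$ for $x\in\Sigma^\pm$. Given $x_0\in\Sigma^+$ and $e\in T(x_0)$, we may also require $N(x_0)=e$.
\end{lema}

\begin{proof}
$(i)$ In a Lipschitz chart, $e_n\in T(x)$. Openness and invariance under positive dilations are clear from~\eqref{T}. Applying~\eqref{T} twice shows that $T(x)$ is closed under addition.

$(ii)$ Take $e$ and $r$ as in~\eqref{T}. For $\xi\in B_r(e)$ and small $\epsilon$ we have $x-\epsilon\xi\notin\bar\Omega$, because $x\notin\Omega$. So the set contains a truncated open cone with vertex $0$, and~\eqref{E} applies.

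$(iii)$ Cover $\Sigma^+$ by finitely many balls that miss $\Sigma^-$, on each of which a constant vector belongs to all the cones $T(x)$. We can arrange that $x_0$ lies in just one ball, with vector $e$. By convexity, a partition of unity gives a field $N^+$ with $N^+(x)\in T(x)$ on $\Sigma^+$ and $N^+=0$ on $\Sigma^-$. Construct $N^-$ likewise and set $N=N^+-N^-$.
\end{proof}

All our doubling arguments use the function
\begin{equation}\label{Phi}
\Phi_\epsilon(x,y)=u(x)-v(y)-\rho(x)-A\Big|\frac{y-x}{\epsilon}-N(x)\Big|^2,\qquad x,y\in\R^n .
\end{equation}
Here $A>0$, $N\in C_c^\infty(\R^n;\R^n)$, and $\rho\ge0$ is smooth and equal to $2S$ outside a ball.

By the \emph{standard doubling in $B_\delta(x_0)$} we mean the choice $A=1$, $N=0$, with $\rho(x_0)=0$, $\rho>0$ elsewhere, and $\rho=2S$ outside $B_\delta(x_0)$. In that case $\sup\Phi_\epsilon\ge\max(w-\rho)\ge w(x_0)$, and the supremum is attained with $x\in B_\delta(x_0)$. By the usual semicontinuity argument (\cite[Lemma 3.1]{CIL}), there are $\epsilon_k\to0$ and maximum points $(x_k,y_k)$ of $\Phi_{\epsilon_k}$ such that
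\begin{equation}\label{standard}
\begin{gathered}
x_k,y_k\to\bar x\in B_\delta(x_0),\qquad |x_k-y_k|=o(\epsilon_k),\qquad u(x_k)-v(y_k)\ge w(x_0),\\
\Phi_{\epsilon_k}(x_k,y_k)\to(w-\rho)(\bar x)=\max(w-\rho).
\end{gathered}
\end{equation}

The next lemma says that a positive maximum cannot approach the boundary as long as both viscosity inequalities are available. We stress that the last term in~\eqref{Phi} is not assumed to tend to zero.

\begin{lema}\label{master}
Let $\epsilon_k\to0$ and let $(x_k,y_k)\in\D(u)\times\D(v)$ be global maximum points of $\Phi_{\epsilon_k}$. If $x_k\to\bar x$ and $\Phi_{\epsilon_k}(x_k,y_k)\to m>0$, then $\bar x\in\Omega$.
\end{lema}

\begin{proof}
Put $\xi_k=(y_k-x_k)/\epsilon_k$ and $\psi_k(x)=\rho(x)+A|\xi_k-N(x)|^2$. The sequence $(\xi_k)$ is bounded. Hence $y_k\to\bar x$, and $\psi_k$, $D\psi_k$ are uniformly bounded. The test functions for $v$ at $y_k$ and for $u$ at $x_k$ have gradients
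$$
q_k=-2A\epsilon_k^{-1}(\xi_k-N(x_k)),\qquad p_k=q_k+D\psi_k(x_k).
$$
Subtracting the two viscosity inequalities and using~\eqref{S}, we get
\begin{equation}\label{subtract}
\lambda(u(x_k)-v(y_k))-\I[u](x_k)+\I[v](y_k)\le r_k,
\end{equation}
where
$$
r_k=\omega(\epsilon_k|\xi_k|)+2AL|\xi_k||\xi_k-N(x_k)|+L|D\psi_k(x_k)|
$$
is bounded. Let $G_k(z)=\Phi_{\epsilon_k}(x_k,y_k)-\Phi_{\epsilon_k}(x_k+z,y_k+z)\ge0$. Since
$$
\Phi_{\epsilon_k}(x_k+z,y_k+z)=u(x_k+z)-v(y_k+z)-\psi_k(x_k+z),
$$
inequality~\eqref{subtract} reads
\begin{equation}\label{deficit}
\lambda(u(x_k)-v(y_k))+\int G_k\,d\nu\le\I[\psi_k](x_k)+r_k .
\end{equation}
By~\eqref{scale} the right-hand side is bounded, and hence so is $\int G_k\,d\nu$. On the other hand, $\psi_k\ge\rho$ and semicontinuity give
\begin{equation}\label{liminf}
\liminf_kG_k(z)\ge m-w(\bar x+z)+\rho(\bar x+z).
\end{equation}
This is at least $m$ when $\bar x+z\notin\bar\Omega$. By Fatou's lemma, the set of such $z$ has finite $\nu$-measure. As $\bar x\in\bar\Omega$, Lemma~\ref{geom}$(ii)$ shows that $\bar x\in\Omega$.
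\end{proof}

The same computation gives the familiar propagation of maxima along jumps (see for instance~\cite{Ciomaga}). It takes the place of assumption \textbf{(M)}.

\begin{lema}\label{smp}
If $M=\sup_\Omega w>0$, then $w<M$ in $\Omega$.
\end{lema}

\begin{proof}
Let $Z=\{x\in\Omega:w(x)=M\}$ and suppose $x_0\in Z$. Use the standard doubling in a ball $B_\delta(x_0)\subset\Omega$. Then $\bar x=x_0$ and $m=M$. Moreover $\xi_k\to0$ and $D\rho(x_0)=0$, so $r_k\to0$. By~\eqref{deficit},~\eqref{liminf} and Fatou's lemma,
$$
\int[M-w(x_0+z)+\rho(x_0+z)]\,d\nu\le\I[\rho](x_0)=\int\rho(x_0+z)\,d\nu<\infty .
$$
Since $w\le M$ outside the null set $\partial\Omega$, it follows from~\eqref{E} that $w=M$ a.e.\ in $B_{c_2}(x_0)$. As $w=0$ outside $\bar\Omega$, almost every point of this ball lies in $Z$. So $Z$ contains a point whose first coordinate exceeds that of $x_0$ by at least $c_2/2$. Iterating, we contradict the boundedness of $\Omega$.
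\end{proof}

\section{Loss of the Boundary Condition.}\label{boundary}

\subsection{Simultaneous Loss.}
On $\partial\Omega$ the difference $w$ may exceed its supremum over $\Omega$. This cannot happen at a point where both functions lose the boundary condition.

\begin{prop}\label{double}
If $x_0\in\partial\Omega$ and $v(x_0)<\varphi(x_0)<u(x_0)$, then $w(x_0)\le\sup_\Omega w$.
\end{prop}

\begin{proof}
Fix $\eta>0$ with $v(x_0)+2\eta<\varphi(x_0)<u(x_0)-2\eta$. Choose $\delta$ such that
$$
u\le u(x_0)+\eta,\qquad v\ge v(x_0)-\eta,\qquad|\varphi-\varphi(x_0)|\le\eta\qquad\text{in }B_\delta(x_0),
$$
and use the standard doubling in this ball. By~\eqref{standard}, for large $k$,
$$
u(x_k)\ge w(x_0)+v(y_k)\ge u(x_0)-\eta>\varphi(x_k).
$$
In the same way $v(y_k)<\varphi(y_k)$. Hence $(x_k,y_k)\in\D(u)\times\D(v)$, and Lemma~\ref{master} applies with $m\ge w(x_0)>0$. It gives $\bar x\in\Omega$, and $w(\bar x)\ge m\ge w(x_0)$.
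\end{proof}

\subsection{Classical Boundary Condition.}
The next result is used only for Theorems~\ref{teo3} and~\ref{teo4}. Its proof follows the scheme of~\cite{BCI} and~\cite[\S5]{Topp}. The difference is that the drift may now point inwards at points arbitrarily close to $x_0$.

\begin{prop}\label{attain}
Let $\Omega$ be $C^1$, assume~\eqref{Rec}, and let $x_0\in\partial\Omega$. If~\eqref{adm} holds for $i=1$, then $u(x_0)=\varphi(x_0)$. If it holds for $i=2$, then $v(x_0)=\varphi(x_0)$.
\end{prop}

\begin{proof}
By~\eqref{sym} it suffices to treat $u$. Use local coordinates and suppose that $u(0)-\varphi(0)=3\mu>0$. Take $\delta$ so small that $\bar B_\delta$ lies in the chart and $|\varphi-\varphi(0)|\le\mu$ there. For $0<t<1$ let
$$
\phi_t(x)=\frac{h(x)}t+\frac{|x|^2}{t^{2\alpha}},
$$
and let $x_t$ maximize $u-\phi_t$ over $\bar\Omega\cap\bar B_\delta$. Both terms of $\phi_t$ are nonnegative on this set, and $u(x_t)-\phi_t(x_t)\ge u(0)$. Hence $x_t\to0$ as $t\to0$, and upper semicontinuity gives
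\begin{equation}\label{xt}
u(x_t)\to u(0),\qquad h(x_t)=o(t),\qquad |x_t|=o(t^\alpha).
\end{equation}
For small $t$ we thus have $u(x_t)\ge\varphi+\mu$ in $B_\delta$. It follows that $x_t\in\D(u)$, and that $x_t$ is a local maximum point of $u-\phi_t$ in $\R^n$.

Let $|z|<t$. If $x_t+z\in\bar\Omega$, maximality gives $u(x_t+z)-u(x_t)\le C|z|/t$. Otherwise this difference is at most $-\mu$. Using~\eqref{scale} and~\eqref{E} and rescaling, we obtain
$$
t^\alpha\,\I[u](x_t)\le C-\mu c_1\int_{B_1}\mathbf 1_{\{h(x_t+tz)<0\}}\,|z|^{-(n+\alpha)}dz .
$$
By~\eqref{xt}, $h(x_t+tz)/t\to z_n$. Fatou's lemma then shows that $t^\alpha\,\I[u](x_t)\to-\infty$.

Now let $\hat x_t=(x_t',F(x_t'))\in\partial\Omega$. We have $|x_t-\hat x_t|=h(x_t)$, $|\hat x_t|\le2|x_t|$ and $Dh(x_t)=|Dh(x_t)|\,\nn(\hat x_t)$. By~\eqref{Hinf},~\eqref{adm} and~\eqref{xt},
$$
H_\infty(x_t,Dh(x_t))\ge-|Dh(x_t)|\,a_1(\hat x_t)-2Lh(x_t)\ge-Ct^{1-\alpha}.
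$$
Therefore~\eqref{S} and~\eqref{Rec} yield
$$
H(x_t,D\phi_t(x_t))\ge t^{-1}H_\infty(x_t,Dh(x_t))-Ct^{-\alpha}-2L|x_t|t^{-2\alpha}\ge-Ct^{-\alpha}.
$$
For small $t$ this contradicts~\eqref{sub}.
\end{proof}

\section{Cone Conditions.}\label{cones}

\subsection{The Cone Condition Inside the Domain.}
We first show that an interior value of $w$ can be approached by differences $u(x)-v(y)$ with $y-x$ in any prescribed direction. Ellipticity is used by moving the two variables separately, in the spirit of the method of Ishii and Lions~\cite{IL}.

\begin{prop}\label{interior}
Let $B_\delta(x_0)\subset\Omega$ and $e\in\R^n$. There are $x\in B_\delta(x_0)$, $\xi\in B_\delta(e)$ and $\epsilon\in(0,\delta)$ such that
$$
u(x)-v(x+\epsilon\xi)\ge w(x_0)-\delta .
$$
\end{prop}

\begin{proof}
Use the standard doubling in $B_\delta(x_0)$, so that $x_k,y_k\in\Omega$ for large $k$. For $|z|\le\epsilon_k$, compare the maximum of $\Phi_{\epsilon_k}$ with its values at $(x_k+z,y_k)$ and $(x_k,y_k+z)$. For $|z|>\epsilon_k$, use the boundedness of $u$ and $v$. This gives, for all $z$,
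\begin{align*}
u(x_k+z)-u(x_k)&\le C\min\{1,|z|/\epsilon_k\},\\
v(y_k+z)-v(y_k)&\ge-C\min\{1,|z|/\epsilon_k\}.
\end{align*}
Inequality~\eqref{subtract} does not depend on the sign of $m$, so it holds here. With the first bound and~\eqref{scale}, it gives $\I[v](y_k)\le\I[u](x_k)+C\le C\epsilon_k^{-\alpha}$. By the second bound,
\begin{equation}\label{pospart}
\int[v(y_k+z)-v(y_k)]^+d\nu\le C\epsilon_k^{-\alpha}.
\end{equation}

Fix $\tau\in(0,1)$, and set $\epsilon=\tau\epsilon_k$ and $E_k=x_k-y_k+\epsilon B_\delta(e)$. For large $k$ we have $|x_k-y_k|\le\epsilon<\delta$ by~\eqref{standard}, and $E_k\subset B_{(1+|e|+\delta)\epsilon}\subset B_{c_2}$. So~\eqref{E} gives $\nu(E_k)\ge c\,\epsilon^{-\alpha}$. By~\eqref{pospart},
$$
\inf_{\xi\in B_\delta(e)}v(x_k+\epsilon\xi)\le v(y_k)+C'\tau^\alpha,
$$
with $C'$ independent of $\tau$ and $k$. Choose $\tau$ with $C'\tau^\alpha<\delta$, and then $k$ large. Since $u(x_k)-v(y_k)\ge w(x_0)$, the result follows with $x=x_k$.
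\end{proof}

\subsection{Shifted Differences.}
The next proposition goes in the opposite direction, from shifted differences to interior values of $w$. For $m>0$ define the compact sets
$$
\Sigma_m^+=\{x\in\partial\Omega:u(x)\ge\varphi(x)+m\},\qquad
\Sigma_m^-=\{x\in\partial\Omega:v(x)\le\varphi(x)-m\}.
$$

\begin{prop}\label{shift}
Let $m>0$, and let $N\in C_c^\infty(\R^n;\R^n)$ satisfy $\pm N(x)\in T(x)$ on $\Sigma_m^\pm$. Suppose there are $\hat x_k\in\bar\Omega$, $\hat\xi_k\in\R^n$ and $\epsilon_k\to0^+$ such that
$$
\hat\xi_k-N(\hat x_k)\to0,\qquad\liminf_k\,[u(\hat x_k)-v(\hat x_k+\epsilon_k\hat\xi_k)]\ge m .
$$
Then $w\ge m$ at some point of $\Omega$.
\end{prop}

\begin{proof}
By Lemma~\ref{geom}$(i)$ and compactness, there is $r>0$ such that
\begin{equation}\label{margin}
\bar B_r(\pm N(x))\subset T(x)\quad\text{for all }x\in\Sigma^\pm_m .
\end{equation}
In~\eqref{Phi} take this $N$, the constant $A=S/r^2$, and a function $\rho$ that vanishes on $\bar\Omega$. By hypothesis, $\liminf_k\sup\Phi_{\epsilon_k}\ge m$. For large $k$ the supremum is therefore positive. It is attained at a point $(x_k,y_k)$, and $(x_k)$ is bounded. By the choice of $A$, the vector $\xi_k=(y_k-x_k)/\epsilon_k$ satisfies $|\xi_k-N(x_k)|\le r$. Along a subsequence,
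$$
x_k,y_k\to\bar x,\qquad\xi_k\to\xi\in\bar B_r(N(\bar x)),\qquad\Phi_{\epsilon_k}(x_k,y_k)\to m'\ge m .
$$
In particular
\begin{equation}\label{gap}
\liminf_k\,[u(x_k)-v(y_k)]\ge m .
\end{equation}
Hence $w(\bar x)\ge m$ and $\bar x\in\bar\Omega$. It remains to exclude $\bar x\in\partial\Omega$. We claim that in that case $(x_k,y_k)\in\D(u)\times\D(v)$ for all large $k$, which contradicts Lemma~\ref{master}.

Suppose that $y_k\notin\D(v)$ along a subsequence. Then $v(y_k)=\varphi(y_k)$, and~\eqref{gap} gives $\liminf u(x_k)\ge\varphi(\bar x)+m$. This has two consequences. First, $\bar x\in\Sigma_m^+$, so $\xi\in T(\bar x)$ by~\eqref{margin}. Second, $u(x_k)\ne\varphi(x_k)$ for large $k$, so $x_k\in\bar\Omega$. By~\eqref{T} we get $y_k=x_k+\epsilon_k\xi_k\in\Omega\subset\D(v)$, which is absurd.

Suppose next that $x_k\notin\D(u)$ along a subsequence. Then $\limsup v(y_k)\le\varphi(\bar x)-m$. Hence $\bar x\in\Sigma_m^-$, $-\xi\in T(\bar x)$, and $y_k\in\bar\Omega$ for large $k$. So $x_k=y_k-\epsilon_k\xi_k\in\Omega$, which is again absurd. This proves the claim.
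\end{proof}

\subsection{The Cone Condition on the Boundary.}
For Theorem~\ref{teo3} we also need a cone condition of the classical kind (see~\cite{BR}). For~\eqref{Bellman} it is proved in~\cite[\S6]{Topp} by blow-up and control arguments. We give a direct proof that needs no convexity. The power and logarithmic corrections in the test function are taken from~\cite{Topp}.

\begin{prop}\label{inflow}
Let $\Omega$ be $C^1$, assume~\eqref{Rec}, and let $x_0\in\partial\Omega$. If $a_1(x_0)>0$, then $\tilde v(x_0)=v_{nt}(x_0)$. If $a_2(x_0)>0$, then $\tilde u(x_0)=u^{nt}(x_0)$.
\end{prop}

\begin{proof}
By~\eqref{sym} it suffices to treat $v$, and only $\tilde v(x_0)\ge v_{nt}(x_0)$ needs proof. In local coordinates, $H_\infty(0,e_n)<0$. By~\eqref{Hinf} and~\eqref{Rec}, there are $\eta\in(0,1)$ and $c,C>0$ such that
\begin{equation}\label{coercive}
H(y,p)\le C-cP\quad\text{if }\ y\in\bar\Omega\cap B_\eta,\ \ P>0,\ \ |p-Pe_n|\le3\eta P .
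\end{equation}
Let $R=8S/\eta$ and $s,\epsilon\in(0,1)$, and let $A>0$ be a constant to be fixed. Take $t<\eta/2$ so small that $\bar B_t$ lies in the chart and $|Dh-e_n|\le\eta$ there. On $\Omega_t=\Omega\cap\bar B_t$, where $0<h\le2t<1$, consider
$$
\phi(y)=R\min\Big\{\frac{h(y)}t,s\Big\}-R\eta\frac{|y|^2}{t^2}+Ah(y)^{1-\alpha}+\epsilon\log h(y).
$$
Because of the logarithm, $v-\phi$ attains its minimum over $\Omega_t$ at some point $\bar y$. Put $d=h(\bar y)$. We claim that, for $A$ large and $t$ small, independently of $s$ and $\epsilon$,
\begin{equation}\label{alt}
d\ge st/2\qquad\text{or}\qquad|\bar y|\ge t/2 .
\end{equation}

Suppose not. In $B_{d/4}(\bar y)$ we have $d/2\le h<st$ and $|y|<t$. This ball is thus contained in $\Omega_t$, and $\phi$ is $C^1$ in it. Let
$$
P=R/t+A(1-\alpha)d^{-\alpha}+\epsilon/d .
$$
Then $|D\phi|\le6P$ in the ball. Also $D\phi(\bar y)=P\,Dh(\bar y)-2R\eta\bar y/t^2$, so $|D\phi(\bar y)-Pe_n|\le3\eta P$. Splitting the integral at $|z|=d/4$, we get
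$$
-\I[v](\bar y)\le C(Pd^{1-\alpha}+d^{-\alpha}).
$$
The supersolution inequality and~\eqref{coercive} now give $cP\le C'(Pt^{1-\alpha}+d^{-\alpha})$, with $C'$ independent of $A,s,t,\epsilon$. If $C't^{1-\alpha}\le c/2$, this implies $A(1-\alpha)\le2C'/c$. Fixing a larger $A$ proves~\eqref{alt}.

Let $m(s,t)=\inf\{v(y):y\in\Omega_t,\ h(y)\ge s|y|/2\}$. In both cases of~\eqref{alt} we have $v(\bar y)+R\eta|\bar y|^2/t^2\ge m(s,t)$; in the second case this is because $R\eta/4=2S$. Therefore
$$
v(y)-\phi(y)\ge m(s,t)-Rs-A(2t)^{1-\alpha}\quad\text{for all }y\in\Omega_t .
$$
Letting $\epsilon\to0$ and then $y\to0$, we obtain $\tilde v(0)\ge m(s,t)-Rs-A(2t)^{1-\alpha}$. Points with $h(y)\ge s|y|/2$ can only approach $0$ nontangentially, so $\liminf_{t\to0}m(s,t)\ge v_{nt}(0)$. We conclude by letting $t\to0$ and then $s\to0$.
\end{proof}

\section{Proof of the Main Results.}\label{proofs}

\subsection{Proof of Theorem~\ref{teo1}.}
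Suppose that $M=\sup_\Omega w>0$. At a point of $\Sigma_M^+\cap\Sigma_M^-$ we would have $w\ge2M$, against Proposition~\ref{double}. So the two sets are disjoint, and Lemma~\ref{geom}$(iii)$ gives a field $N$ with $\pm N(x)\in T(x)$ on $\Sigma_M^\pm$.

Choose $z_k\in\Omega$ with $w(z_k)\to M$, and $\delta_k\to0$ with $B_{\delta_k}(z_k)\subset\Omega$. Apply Proposition~\ref{interior} in $B_{\delta_k}(z_k)$ with $e=N(z_k)$. Since $N$ is Lipschitz, the resulting sequences satisfy the hypotheses of Proposition~\ref{shift} with $m=M$. Hence $w$ attains the value $M$ in $\Omega$, which contradicts Lemma~\ref{smp}. Thus $u\le v$ in $\Omega$.

Proposition~\ref{double} now shows that $v<\varphi<u$ holds at no boundary point. In particular $\Sigma_m^+\cap\Sigma_m^-=\emptyset$ for every $m>0$.

Let $x_0\in\partial\Omega$ satisfy $u(x_0)>\varphi(x_0)$, so that $v(x_0)=\varphi(x_0)$. Suppose that $v_{nt}(x_0)<u(x_0)$. Then there are $\epsilon_k\to0^+$, $\hat\xi_k\to e\in T(x_0)$ and $m>0$ such that
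$$
u(x_0)-v(x_0+\epsilon_k\hat\xi_k)\ge m\qquad\text{and}\qquad x_0\in\Sigma_m^+ .
$$
Take $N$ from Lemma~\ref{geom}$(iii)$ for the sets $\Sigma_m^\pm$, with $N(x_0)=e$. Proposition~\ref{shift}, with $\hat x_k=x_0$, gives a point of $\Omega$ where $w\ge m$. This is impossible, so $(ii)$ holds at $x_0$.

By~\eqref{sym}, $(iii)$ holds when $v(x_0)<\varphi(x_0)$. The only remaining case is $(i)$. Since $u^{nt}\le u$ and $v\le v_{nt}$, each case implies $u^{nt}(x_0)\le v_{nt}(x_0)$. \qed

\subsection{Proof of Theorem~\ref{teo2}.}
Uniqueness follows from Theorem~\ref{teo1}. By Lemma~\ref{perron} in the Appendix, there is a subsolution $W$ such that $W_*$ is a supersolution. Theorem~\ref{teo1} gives $W\le W_*$ in $\Omega$, so $W$ is continuous there.

Let $U=W$ in $\Omega$ and $U=\varphi$ on $\Omega^c$. Since $W\ge\varphi$ on $\partial\Omega$ and $W=\varphi$ outside $\bar\Omega$, we have $U_*=W_*$ and $U^*\le W$. If $x\in\partial\Omega$ and $W(x)>\varphi(x)$, alternative $(ii)$ gives $W(x)\le U_{nt}(x)\le U^*(x)$. Hence $U^*=W$, and $U$ is a solution.

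Now apply Theorem~\ref{teo1} to $U^*$ and $U_*$. The inequality $U^{nt}\le U_{nt}$ says that the nontangential limit $g$ exists. The interval $[U_*(x),U^*(x)]$ contains all limit values at $x$, and in each of the three alternatives its endpoints are $\varphi(x)$ and $g(x)$. \qed

\subsection{Proof of Theorem~\ref{teo3}.}
Let $x_0$ be admissible, and recall that $\tilde u\le u$ and $v\le\tilde v$. In alternative $(i)$ of Theorem~\ref{teo1}, this already gives $\tilde u(x_0)\le\tilde v(x_0)$. In alternative $(ii)$, Proposition~\ref{attain} rules out~\eqref{adm} for $i=1$, so $a_1(x_0)>0$. Proposition~\ref{inflow} then gives
$$
\tilde u(x_0)\le u(x_0)\le v_{nt}(x_0)=\tilde v(x_0).
$$
Alternative $(iii)$ is symmetric. Taking $u=U^*$ and $v=U_*$, we obtain
$$
\limsup_{\Omega\ni y\to x_0}U(y)\le\tilde u(x_0)\le\tilde v(x_0)\le\liminf_{\Omega\ni y\to x_0}U(y).
$$

If $\Omega$ is $C^{1,\gamma}$, then $a_1$ and $a_2$ are $\gamma$-H\"older by~\eqref{Hinf}. The condition $\alpha(1+\gamma)\ge1$ means $\gamma\ge(1-\alpha)/\alpha$, so $a_i(x_0)\le0$ implies~\eqref{adm}. Every boundary point is then admissible, which proves $(i)$.

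If $x_0$ is not on the relative boundary of the open set $\{a_i>0\}$, then either $a_i(x_0)>0$ or $a_i\le0$ near $x_0$. This proves $(ii)$. \qed

\subsection{Proof of Theorem~\ref{teo4}.}
We use local coordinates at $0$. In case $(i)$, set $\gamma=1$ and choose $\kappa\ge1$ with $|DF(x')|\le(\kappa-1)|x'|$ near $0$. In case $(ii)$, set $\kappa=0$. In both cases $\sigma:=\alpha(1+\gamma)<1$. Define
$$
b(x)=e_1+2\kappa x_1e_n,\qquad Y(x)=x-x_1e_1-\kappa x_1^2e_n .
$$
The derivative of $Y$ along $b$ is zero. We will use only two facts about $\Omega$:
\begin{gather}
\label{horn}\{x:0<x_1<\ell,\ |Y(x)|<x_1^{1+\gamma}\}\subset\Omega\quad\text{for small }\ell\in(0,1),\\
\label{outflow} b\cdot\nn<0\quad\text{at boundary points arbitrarily close to }0 .
\end{gather}
In case $(i)$, the points of the set in~\eqref{horn} satisfy $|x'|^2\le2x_1^2$, and so $x_n>(\kappa-1)x_1^2\ge F(x')$. In case $(ii)$ they satisfy $x_n>-x_1^{1+\gamma}\ge F(x')$. For~\eqref{outflow}, take the boundary points with $x'=(s,0,\dots,0)$ and $s<0$. There $b\cdot Dh=2\kappa s-\partial_1F<0$ in both cases.

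Here $a_1=b\cdot\nn$, so Proposition~\ref{attain} gives $U^*=0$ at the points in~\eqref{outflow}. Hence $\liminf_{\Omega\ni x\to0}U(x)\le0$. We show that the upper limit is positive by constructing a subsolution.

Let $R(s)=s^{1+\gamma}/2$. Given $A>0$, take $\ell$ as in~\eqref{horn} with $A\ell^{1-\sigma}\le1$, and set
$$
\zeta(x)=1-\frac{|Y(x)|^2}{R(x_1)^2}+Ax_1^{1-\sigma}-\frac{4x_1}{\ell}\qquad\text{for }0<x_1<\ell .
$$
Define $u=\zeta^+$ in this slab, $u(0)=1$, and $u=0$ elsewhere. Where $\zeta>0$ we have $x_1<\ell/2$ and $|Y|^2<2R(x_1)^2$. Thus $0\le u\le2$, and $u$ is continuous away from $0$ and upper semicontinuous at $0$. By~\eqref{horn}, $u$ vanishes outside $\Omega\cup\{0\}$.

Let $x\ne0$ satisfy $u(x)>0$, and write $r=R(x_1)\le x_1/2$. For $y\in B_r(x)$ we have
$$
x_1/2<y_1<\ell,\qquad R(y_1)\ge2^{-1-\gamma}r,\qquad|Y(y)|\le Cr,
$$
and also $Ay_1^{-\sigma}+4/\ell\le5/y_1\le5/r$. Hence $|D\zeta|\le C/r$ in $B_r(x)$, with $C$ depending only on $\kappa$ and $\gamma$. It follows that $u(x+z)-u(x)\ge-C\min\{1,|z|/r\}$ for all $z$. By~\eqref{scale},
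$$
-\I[u](x)\le C_0\,x_1^{-\sigma},
$$
with $C_0>0$ independent of $A$ and $\ell$. Since $R$ is increasing and $Y$ is constant along $b$,
$$
b\cdot Du(x)\ge A(1-\sigma)x_1^{-\sigma}-4/\ell .
$$
Fix $A=C_0/(1-\sigma)$, and then $\ell$. We obtain
\begin{equation}\label{subexample}
\lambda u-\I[u]-b\cdot Du\le2\lambda+4/\ell=:C_1\quad\text{at }x .
\end{equation}

At a point of $\Omega$ where $u=0$, any test function from above has zero gradient and $\I[u]\ge0$, so~\eqref{subexample} holds in the viscosity sense. At the origin there is no $C^1$ test function from above, because
$$
u(se_1+\kappa s^2e_n)=1+As^{1-\sigma}-4s/\ell\quad\text{for small }s>0 .
$$
So $u/C_1$ is a subsolution of~\eqref{exit}. By Theorem~\ref{teo1}, $U\ge u/C_1$ in $\Omega$, and therefore $\limsup_{\Omega\ni x\to0}U(x)\ge1/C_1>0$. \qed

\section{Remarks and Comments.}\label{remarks}

The threshold is already visible with a constant drift. For $n\ge2$, the annulus $\Omega=\{1/4<|x+e_n/4|<1\}$ satisfies~\eqref{horn} and~\eqref{outflow} with $\gamma=1$ and $\kappa=0$. So the solution of
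$$
(-\Delta)^{\alpha/2}U-\partial_1U=1\ \text{ in }\Omega,\qquad U=0\ \text{ on }\Omega^c,
$$
extends continuously from $\Omega$ to $\bar\Omega$ if and only if $\alpha\ge1/2$.

Theorem~\ref{teo1} is false without diffusion. When $K=0$, a trajectory tangent to $\partial\Omega$ can carry a discontinuity into the domain. An example with the drift $e_1+2x_1e_2$ is worked out in~\cite{HSW}, and the proof of Theorem~\ref{teo4} uses the same configuration. Under~\eqref{E}, jumps of any positive order remove the discontinuity from the interior, but for $\alpha<1/2$ it can survive at the point of tangency.

For Lipschitz drifts and translation invariant kernels, our results answer the stationary form of the question raised in~\cite{ZZ}. The restriction $\alpha\ge1/2$ is not needed for well-posedness. It cannot be removed from the statement that the boundary value is attained wherever $b\cdot\nn=0$.

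We do not treat evolution problems, kernels depending on $x$, or H\"older drifts, all of which appear in the linear theory of~\cite{ZZ}. For a $C^\theta$ drift our bound for $r_k$ in~\eqref{subtract} becomes of order $\epsilon_k^{\theta-1}$, and the proof of Lemma~\ref{master} breaks down. We do not know whether Theorem~\ref{teo1} holds for all $\theta>1-\alpha$.

\section{Appendix.}

We apply Perron's method~\cite{Ishii2} (see~\cite{BI,BCI} for nonlocal equations). We give the details because neither $\lambda>0$ nor \textbf{(M)} is assumed.

\begin{lema}\label{perron}
There is a largest subsolution $W$ of~\eqref{eq}-\eqref{Dir}, and $W_*$ is a supersolution.
\end{lema}

\begin{proof}
\emph{Barriers.} Let $\chi\in C_c^\infty(\R^n)$ be nonnegative and equal to $e^{kx_1}$ within distance $c_2$ of $\bar\Omega$. Using $e^s-1\ge s+(s^+)^2/2$ and~\eqref{E}, we get on $\bar\Omega$
$$
\I[\chi]-L|D\chi|\ge(ck^2-Ck-C)\chi\ge\chi
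$$
for a large $k$, which we fix. For large $A$, the function $\psi=\|\varphi\|_\infty+A(\max\chi-\chi)$ then satisfies
$$
\psi\ge\|\varphi\|_\infty\ \text{ in }\R^n,\qquad-\I[\psi]-L|D\psi|>\|H(\cdot,0)\|_\infty\ \text{ in }\bar\Omega .
$$
Every subsolution $u$ satisfies $u\le\psi$. Otherwise $u-\psi$ would have a positive maximum at some $x\in\D(u)$. There $u(x)>0$ and $\I[u](x)\le\I[\psi](x)$, which contradicts~\eqref{sub}. Moreover, the function equal to $-\psi$ in $\Omega$ and to $\varphi$ on $\Omega^c$ is a subsolution. So the supremum $W$ of all subsolutions is bounded, and it equals $\varphi$ outside $\bar\Omega$.

\smallskip

\emph{$W$ is a subsolution.} Let $W^*-\phi$ have a maximum over $\bar B_\delta(x)$ at $x\in\D(W^*)$. We may assume it is strict. As usual, there are subsolutions $u_j$ and maximum points $x_j$ of $u_j-\phi$ over $\bar B_\delta(x)$, with $x_j\to x$ and $u_j(x_j)\to W^*(x)$. For large $j$ we have $x_j\in\D(u_j)$ and $u_j(x_j+z)-u_j(x_j)\le C\min\{1,|z|\}$. Fatou's lemma gives $\limsup\I[u_j](x_j)\le\I[W^*](x)$, so~\eqref{sub} passes to the limit. Thus $W^*$ is a subsolution, and $W=W^*$.

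\smallskip

\emph{$W_*$ is a supersolution.} Suppose that the supersolution inequality fails at $x\in\D(W_*)$ for a test function $\phi$. We may assume that $\phi(x)=W_*(x)$ and $W_*(y)-\phi(y)\ge|y-x|^2$ near $x$. Let $\phi_\delta$ equal $\phi$ in $B_\delta(x)$ and $W_*$ elsewhere. By monotone convergence, $\I[\phi_\delta](x)\to\I[W_*](x)$ as $\delta\to0$. By Fatou's lemma, $\I[\phi_\delta]$ is lower semicontinuous at $x$. So there are $c>0$ and small $0<r<\delta/2$ such that
$$
\lambda\phi-\I[\phi_\delta]+H(\cdot,D\phi)\le-c\quad\text{in }B_r(x)\cap\bar\Omega .
$$
Either $x\in\Omega$ or $\phi(x)<\varphi(x)$. Reducing $r$ and taking $0<\epsilon<r^2/4$ small, we can therefore assume that $\phi+\epsilon<\varphi$ in $B_r(x)\setminus\Omega$.

Let $\hat W=\max\{W,\phi+\epsilon\}$ in $B_r(x)$ and $\hat W=W$ elsewhere. This function is upper semicontinuous and equals $W$ outside $B_{r/2}(x)\cap\Omega$. Where $\hat W=W$, it inherits~\eqref{sub} from $W$. At a point $y$ where $\hat W>W$, any test function from above has gradient $D\phi(y)$, and
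$$
\I[\hat W](y)\ge\I[\phi_\delta](y)-\epsilon\,\nu(B_{r/2}^c).
$$
For small $\epsilon$, $\hat W$ is thus a subsolution. Since $\phi(x)=W_*(x)$, it exceeds $W$ at some point near $x$. This contradicts the definition of $W$.
\end{proof}

\end{document}
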